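\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Weight one cusp forms as $p$-adic limits}
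\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cusp forms of weight at least two can be recovered $p$-adically from weakly holomorphic modular forms by iterating Atkin's $U$-operator. We treat weight one, where the cohomological theory is not available. For a weight one newform $f$, we show that the coefficient of $f(pz)$ in the limit is given, up to one non-zero factor, by $p$-adic logarithms of algebraic numbers in the field cut out by the adjoint representation of $f$. This is a $p$-adic analogue of a conjecture of Duke and Li, and it holds in particular for icosahedral forms. We deduce non-vanishing and transcendence results for these limits.
\end{abstract}

\maketitle

\section{Introduction}

Ahlgren and Samart \cite{AS}, sharpening results of El-Guindy and Ono \cite{EO} and of Guerzhoy, Kent, and Ono \cite{GKO}, express three cusp forms as $p$-adic limits of weakly holomorphic forms. The general pattern is described in \cite{GKO}, \cite{BGK}, and \cite{CC}. A newform $g$ of weight at least two gives rise to a weakly holomorphic form $F$, and at a non-ordinary prime $p$ the iterates $F|U(p^n)$ are asymptotic to those of $\gamma g+\delta\, g|V(p)$ for two $p$-adic constants $\gamma$ and $\delta$. The limit formulas depend on the non-vanishing of $\delta$, which is proved in \cite{AS} for the three examples. Guerzhoy \cite{Gu} and Tajima \cite{Ta} have since proved it for infinite families, and Guerzhoy has evaluated $\delta$ in level $32$ in terms of the $p$-adic gamma function.

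These results rest on Bol's identity, which is empty in weight one. A different picture is expected there. Duke and Li \cite{DL} conjecture that mock modular forms attached to a weight one newform have coefficients built from logarithms of algebraic numbers in the field cut out by the adjoint Galois representation. For forms with complex multiplication, results of this type are proved in \cite{DL}, \cite{Eh}, and \cite{Vi}. Our aim is to prove a $p$-adic statement of this kind which includes the tetrahedral, octahedral, and icosahedral forms.

Let $f=\sum a(n)q^n\in S_1(N,\chi)$ be a newform, let $\bar f=\sum\bar a(n)q^n$ be its conjugate, and let $\rho:\Gal(\Qb/\Q)\to\GL_2(\Qb)$ be its Artin representation. Fix a prime $p\geq5$ with $p\nmid N$ and an embedding $\Qb\subset\Qb_p$, and choose a basis in which
\[
\rho(\Frob_p)=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}.
\]
We make the following assumption.
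\begin{itemize}
\item[(H)] We have $\alpha\neq\beta$, and $\rho$ is induced neither from a real quadratic field nor from an imaginary quadratic field in which $p$ splits.
\end{itemize}
If $f$ is not dihedral, this says only that $\alpha\neq\beta$.

As in \cite{AS}, let $M_k^\infty(N,\chi)$ be the space of weakly holomorphic forms with no pole at any cusp of $\Gamma_0(N)$ other than $\infty$. If $F\in M_1^\infty(N,\chi)$ has algebraic coefficients, then the $p$-adic limit
\[
F|e:=\lim_{n\to\infty}F|U(p^{n!})
\]
exists and lies in the finite-dimensional space of ordinary $p$-adic forms of weight one. The span of $f$ and $f|V(p)$ has a unique Hecke-stable complement in that space (see Proposition~\ref{P:Hida}). We may therefore define $\gamma(F),\delta(F)\in\Qb_p$ by
\begin{equation}\label{E:delta}
F|e=\gamma(F)f+\delta(F)\,f|V(p)+(\text{an element of the complement}).
\end{equation}
The principal part of $F$ does not determine $\gamma(F)$, since one may add multiples of $f$. It does determine $\delta(F)$, which is the analogue of the constant studied in \cite{AS}.

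Let $H$ be the field cut out by $\rho$, and let $\cG=\Gal(H/\Q)$ act by conjugation on the space $W$ of trace zero matrices in $M_2(\Qb)$. Set $\cU=(H^\times\otimes W)^{\cG}$; only the subfield cut out by $W$ contributes to this space. The valuations $\ord_\fl$ of $H$ and the $p$-adic logarithm induce maps $\ord_\fl:\cU\to W$ and $\Log:\cU\to W\otimes_{\Qb}\Qb_p$. Write
\[
\Log v=\begin{pmatrix}\log_0v&\log_+v\\ \log_-v&-\log_0v\end{pmatrix}.
\]
Since $\rho$ is odd, the unit theorem shows that $(\cO_H^\times\otimes W)^{\cG}$ is a line; let $u$ be a generator. For each prime $\ell\nmid Np$, let $v_\ell\in(\cO_H[1/\ell]^\times\otimes W)^{\cG}$ be such that $\ord_\fl v_\ell$ is the trace zero part of $\rho(\Frob_\fl)^{-1}$ for every $\fl\mid\ell$. This element is unique modulo the line spanned by $u$. Define the regulator
\[
\cR(v):=\frac{\log_+v}{\log_+u}-\frac{\log_-v}{\log_-u}
\]
(the denominators are non-zero by Lemma~\ref{L:Brumer}).

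\begin{theorem}\label{T:main}
Assume \textup{(H)}. There is a unique series $b=\sum_{n\geq2}b(n)q^n\in\Qb_p[\![q]\!]$ such that
\begin{equation}\label{E:geneigen}
b\,|\,T_{1,\bar\chi}(\ell)=\bar a(\ell)\,b+b(\ell)\bar f
\end{equation}
for every prime $\ell$, and such that
\begin{equation}\label{E:pairing}
\delta(F)=\sum_{n\geq1}C(-n)\,b(n)
\end{equation}
for every $F=\sum C(n)q^n\in M_1^\infty(N,\chi)$ with algebraic coefficients. Moreover, there is a non-zero constant $c\in\Qb_p$ such that for all primes $\ell\nmid Np$ we have
\begin{equation}\label{E:main}
b(\ell)=c\,\cR(v_\ell).
\end{equation}
\end{theorem}

By \eqref{E:geneigen}, the numbers $b(\ell)$ determine all of the $b(n)$. Each $b(\ell)$ is itself a limit constant $\delta(F_\ell)$ for a form $F_\ell$ with algebraic coefficients, defined in Section~\ref{S:cor}. When $S_1(N,\chi)$ is one-dimensional we have
\[
F_\ell=q^{-\ell}-\bar a(\ell)q^{-1}+\sum_{n\geq0}C_\ell(n)q^n.
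\]
Thus ratios of regulators of $S$-units in non-solvable fields can be read off from the coefficients of weakly holomorphic forms. If $\rho(\Frob_\ell)$ is scalar, then \eqref{E:main} gives $\delta(F_\ell)=0$. The next result describes the other primes.

\begin{corollary}\label{C:trans}
Suppose that $f$ is not dihedral and that $\alpha\neq\beta$. Let $\ell$ range over the primes not dividing $Np$ for which $\rho(\Frob_\ell)$ is not scalar. Then the $\Qb$-linear relations among the numbers $\delta(F_\ell)$ form a space of dimension at most one. In particular, $\delta(F_\ell)$ is non-zero with at most one exception, and is transcendental with at most two exceptions.
\end{corollary}

The fact that $c\neq0$ comes from a result which holds in almost every weight, positive or negative.

\begin{theorem}\label{T:surj}
Let $N\geq5$, let $p\geq5$ be a prime not dividing $N$, and let $k$ be an integer with $k\not\equiv2\pmod{p-1}$. Then every ordinary $p$-adic modular form of weight $k$ on $\Gamma_1(N)$ over $\Z_p$ is equal to $F|e$ for some weakly holomorphic form $F$ of weight $k$ on $\Gamma_1(N)$ over $\Z_p$ whose poles lie above the cusp $\infty$ of $\Gamma_0(N)$.
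\end{theorem}

Regulators of the type in \eqref{E:main} occur in the work of Darmon, Lauder, and Rotger \cite{DLR2} on derivatives of Hida families at weight one, which builds on that of Bella\"iche and Dimitrov \cite{BD}. Lemma~\ref{L:Galois} below is a version of their computation. The new point is the connection with weakly holomorphic forms. Following \cite{AS}, we work directly with Hecke operators on such forms. We approximate weight one by negative weights, take the weakly holomorphic forms by which a mock modular form fails to be an eigenform (these were used in \cite{BOR} and \cite{GKO}), and project the commutation relation among them onto a Hida family.

Our results stop short of a complete evaluation of the limit. We do not compute $\gamma(F)$, or $b(\ell)$ for $\ell\mid Np$. The analogy with Stark's conjecture suggests that $c$ is algebraic, but we do not prove this. Nor do we prove the archimedean conjecture of \cite{DL}, or the transcendence conjectures of \cite{BOR} and \cite{GKO} in higher weight.

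\section{Background}

\subsection*{Spaces of forms}
Throughout we have $N\geq5$, which is automatic when $S_1(N,\chi)\neq0$. Let $L$ be a sufficiently large finite extension of $\Q_p$, containing the roots of unity of order $N^2$, and let $\cO$ be its ring of integers. Let $X/\Z_p$ be the model of $X_1(N)$ on which $\infty$ is rational, and let $\omega$ be the usual line bundle, so that $\omega^2\cong\Omega^1(\text{cusps})$. Let $Y$ be the affine curve obtained by removing the cusps above $\infty\in X_0(N)$. By the $q$-expansion principle, a section of $\omega^k$ over $Y_L$ is integral precisely when its expansion lies in $\cO(\!(q)\!)$. From now on $M_k^\infty(N,\chi)$ denotes the $\chi$-part of $H^0(Y_L,\omega^k)$, and the spaces of holomorphic forms are also taken over $L$.

Let $E=E_{p-1}\equiv1\pmod p$ be the normalized Eisenstein series. Let $\cM_k$ be the $p$-adic completion of
\[
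\bigcup_{j\geq0}E^{-j}H^0\big(Y_\cO,\omega^{k+j(p-1)}\big),
\]
and let $\cM_k(\chi)$ be the $\chi$-part of $\cM_k\otimes L$. These are the $p$-adic modular forms of Serre \cite{Se} and Katz \cite{Ka}, with poles allowed above $\infty$. The operator $U(p)$ acts on $\cM_k$, and modulo any power of $p$ a large power of $U(p)$ removes the poles of a given form. Hence $e$ is defined on $\cM_k$, and its image is Hida's module of ordinary forms, which has finite rank \cite{Hi}.

\subsection*{Hecke operators and duality}
With $U$ and $V$ defined as usual, and with $\chi(\ell)=0$ for $\ell\mid N$, we write
\[
T_{k,\chi}(\ell)=U(\ell)+\chi(\ell)\ell^{k-1}V(\ell)
\]
for every prime $\ell$. For $F\in M_k^\infty(N,\chi)$ define
\[
F|t_k(\ell):=\begin{cases}
\bar\chi(\ell)\ell^{1-k}F|T_{k,\chi}(\ell)&\text{if }\ell\nmid N,\\[3pt]
\sum_{j=0}^{\ell-1}F(\ell z)\big|_k\left(\begin{smallmatrix}1&0\\Nj&1\end{smallmatrix}\right)&\text{if }\ell\mid N.
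\end{cases}
\]
If $\ell\nmid N$, then $t_k(\ell)$ preserves $M_k^\infty(N,\chi)$ by \cite[Lemma 2.1]{AS}. If $\ell\mid N$, then $F(\ell z)$ has a pole only at the cusp $\infty$ of $\Gamma_0(N\ell)$, and $F|t_k(\ell)$ is its trace to level $N$. So $F|t_k(\ell)$ again lies in $M_k^\infty(N,\chi)$, and it has the same principal part as $F(\ell z)$.

For $B\in qL[\![q]\!]$ let $\{F,B\}$ be the constant term of $FB$. This depends only on the principal part of $F$, by which we mean the terms with negative exponent. For every $\ell$, the operator $t_k(\ell)$ acts on principal parts as $V(\ell)+\bar\chi(\ell)\ell^{1-k}U(\ell)$. These actions commute, and
\begin{equation}\label{E:adjoint}
\{F|t_k(\ell),B\}=\{F,B|T_{2-k,\bar\chi}(\ell)\}.
\end{equation}

We need two more facts when $\ell\mid N$. First, $t_1(\ell)$ is the Petersson adjoint of $U(\ell)$ on $S_1(N,\chi)$, so that $f|t_1(\ell)=\bar a(\ell)f$. Second, since $E$ has level one, the $q$-expansion principle in level $N\ell$ shows that the operators $t_k(\ell)$ preserve congruences modulo $p^{m+1}$ between integral forms whose weights agree modulo $(p-1)p^m$. They therefore extend to the spaces $\cM_k(\chi)$ with the same property. There they commute with $U(p)$ and with the Hecke operators at primes not dividing $Np$.

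The first assertion of the next lemma is the usual consequence of Serre duality (see, e.g., \cite{Bo}).

\begin{lemma}\label{L:duality}
Let $k\leq1$ be odd. A polynomial $P\in q^{-1}L[q^{-1}]$ is the principal part of a form $F\in M_k^\infty(N,\chi)$ if and only if $\{P,g\}=0$ for all $g\in S_{2-k}(N,\bar\chi)$. If $k<0$, then $F$ is unique and $v_p(F)=v_p(P)$. If $k=1$, then $F$ may be chosen with $v_p(F)\geq v_p(P)-C$, where $C$ is independent of $P$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the module of integral principal parts at the cusps above $\infty$. We have an exact sequence
\[
0\to H^0(X_\cO,\omega^k)\to H^0(Y_\cO,\omega^k)\to\mathcal P\to H^1(X_\cO,\omega^k).
\]
The first assertion follows on inverting $p$, taking $\chi$-parts, and applying Serre duality. The second holds because there are no non-zero holomorphic forms of negative weight, either in characteristic zero or in characteristic $p$. The third holds because the torsion of $H^1(X_\cO,\omega)$ is finite and the projector onto the $\chi$-part has a fixed denominator.
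\end{proof}

\subsection*{Hida families}
The forms $f_\alpha=f-\beta f|V(p)$ and $f_\beta=f-\alpha f|V(p)$ have $U(p)$-eigenvalues $\alpha$ and $\beta$. Generalized eigenspaces will always be taken with respect to $U(p)$ and the $T_{k,\chi}(\ell)$ with $\ell\nmid Np$. Let $\lambda$ be the $p$-adic logarithm of the cyclotomic character. We write $O(p^m)$ for a number or series of valuation at least $m-C$, where $C$ is independent of $m$. Thus $O(1)$ means ``with bounded denominators.'' The next proposition collects known results.

\begin{proposition}\label{P:Hida}
Assume \textup{(H)}. The generalized eigenspace of $f_\alpha$ in $\cM_1(\chi)|e$ is a line. For all integers $k\equiv1\pmod{p-1}$ which are $p$-adically close enough to $1$, there are linear forms $\Lambda_{\alpha,k}:\cM_k(\chi)\to L$ with the following properties.
\begin{enumerate}
\item $\Lambda_{\alpha,k}$ is the composite of $e$, the Hecke-equivariant projection onto a one-dimensional generalized eigenspace, and a coordinate on that line. For $k=1$ the line is $Lf_\alpha$, and $\Lambda_{\alpha,1}(f)=1$.
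\item The $\Lambda_{\alpha,k}$ are uniformly bounded on integral forms. If $k\equiv1\pmod{p^m}$, and if $F\in\cM_k(\chi)$ and $F'\in\cM_1(\chi)$ satisfy $F'=O(1)$ and $F=F'+O(p^m)$, then
\[
\Lambda_{\alpha,k}(F)=\Lambda_{\alpha,1}(F')+O(p^m).
\]
\item There is a continuous cocycle $\kappa:\Gal(\Qb/\Q)\to M_2(L)$ for the adjoint action of $\rho$, unramified outside $Np$, such that for $\ell\nmid Np$ the eigenvalue of $T_{k,\chi}(\ell)$ on the line in \textup{(1)} is
\[
a(\ell)+(k-1)\tr\big(\kappa(\Frob_\ell)\rho(\Frob_\ell)\big)+O\big((k-1)^2\big).
\]
We have $\tr\kappa=\lambda$. For $\sigma$ in the inertia group at $p$, the image of $\kappa(\sigma)$ lies in the $\beta$-eigenline of $\rho(\Frob_p)$.
\end{enumerate}
The same holds with $\alpha$ and $\beta$ interchanged.
\end{proposition}

\begin{proof}
By Hida theory \cite{Hi}, the modules $\cM_k|e$ with $k\equiv1\pmod{p-1}$ are the specializations of one finite free module of Iwasawa-adic $q$-expansions. Bella\"iche and Dimitrov \cite[Theorem 1.1]{BD} prove that the eigencurve is \'etale over weight space at $f_\alpha$ if $\alpha\neq\beta$ and $\rho$ is not induced from a real quadratic field in which $p$ splits. The unique family through $f_\alpha$ is new of tame level $N$, since $\rho$ has conductor $N$, so it occurs with multiplicity one. This gives the first assertion (see also \cite[\S1]{DLR1}).

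By Hensel's lemma, $Lf_\alpha$ extends to a Hecke-equivariant direct summand of rank one over a small disc about $k=1$. The projection onto this summand is analytic in $k$. Since $e$ preserves congruences between $q$-series, we obtain (1) and (2).

The Galois representation of the family is a deformation of $\rho$ whose determinant is $\chi$ times the $(k-1)$st power of the cyclotomic character. At $p$ it has a free unramified quotient of rank one on which Frobenius acts by a lift of $\alpha$ (see \cite{Wi}, \cite{BD}). Writing it as $(1+(k-1)\kappa)\rho$ to first order gives (3).
\end{proof}

By (1), $\Lambda_{\alpha,k}$ is an eigenvector for every continuous operator which commutes with $U(p)$ and with the $T_{k,\chi}(\ell)$ for $\ell\nmid Np$. If its $U(p)$-eigenvalue is $x$, then the identity $F|V(p)|U(p)=F$ gives
\begin{equation}\label{E:V}
\Lambda_{\alpha,k}(F|V(p))=x^{-1}\Lambda_{\alpha,k}(F).
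\end{equation}

\subsection*{Logarithms}
Brumer \cite{Br} proved that $p$-adic logarithms of algebraic numbers which are linearly independent over $\Q$ remain so over $\Qb$. We use this in the following form.

\begin{lemma}\label{L:Brumer}
We have the following.
\begin{enumerate}
\item Let $W_1\subseteq W$ be irreducible, and let $v$ be a non-zero element of $(H^\times\otimes W_1)^{\cG}$ with $\ord_\fp v=0$ for all $\fp\mid p$. Then no non-zero $\Qb$-linear form on $W_1$ vanishes at $\Log v$.
\item Under \textup{(H)}, the numbers $\log_0u$, $\log_+u$, and $\log_-u$ are non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi(\Log v)=0$, then Brumer's theorem gives $(1\otimes\phi)v=0$ in $H^\times\otimes\Qb$. The forms $\phi$ with the latter property make up a proper $\cG$-stable subspace of the dual of $W_1$. This proves (1), and it proves (2) when $W$ is irreducible.

Otherwise $\rho$ is induced from an imaginary quadratic field $K$ in which $p$ is inert, and $W=W_0\oplus W_1$, where $W_0$ is the character of $K$. The plane $W_1$ is irreducible, because $\rho$ is not induced from a real quadratic field. Since $K$ has finitely many units, $u$ lies in $H^\times\otimes W_1$. The eigenvalues of $\Frob_p$ on $W_1$ are $1$ and $-1$. The first eigenline consists of the diagonal matrices in $W$. The second is spanned by an antidiagonal matrix which is not isotropic for the trace form, so both of its off-diagonal entries are non-zero. Thus none of the three coordinates vanishes on $W_1$, and (2) follows from (1).
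\end{proof}

\section{Proof of Theorem~\ref{T:surj}}

Let $\Mb_k=H^0(Y_{\F_p},\omega^k)\subset\F_p(\!(q)\!)$. Since $Y$ is affine, this is the reduction of $H^0(Y,\omega^k)$. Multiplication by $E$ gives $\Mb_k\subset\Mb_{k+p-1}$. Let $\Theta=q\frac{d}{dq}$.

\begin{lemma}\label{L:modp}
We have the following.
\begin{enumerate}
\item For every integer $r$ we have $\Mb_{2+pr}|U(p)=\Mb_{2+r}$.
\item If $k\not\equiv1\pmod p$, then $\Mb_k=\Mb_{k-(p-1)}+\Theta\,\Mb_{k-(p+1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathrm{Fr}$ be the Frobenius map of $Y_{\F_p}$. The Cartier operator is a surjection of coherent sheaves $\mathrm{Fr}_*\Omega^1(\text{cusps})\to\Omega^1(\text{cusps})$. Tensoring with $\omega^r$ gives a surjection $\mathrm{Fr}_*\omega^{2+pr}\to\omega^{2+r}$ which acts on $q$-expansions as $U(p)$. It is surjective on global sections because $Y$ is affine. This proves (1).

The forms $E_{p-1}$ and $E_{p+1}$ have no common zero modulo $p$ (see \cite{Se}), so
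\[
\Mb_k=\Mb_{k-(p-1)}+E_{p+1}\Mb_{k-(p+1)}.
\]
Let $w=k-(p+1)$ and $G\in\Mb_w$. The Serre derivative $\Theta G-\frac w{12}E_2G$ lies in $\Mb_{w+2}=\Mb_{k-(p-1)}$. Since $E_2\equiv E_{p+1}\pmod p$ and $p\nmid w$, assertion (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:surj}]
We consider only weights in the given class modulo $p-1$. Let $Z$ be the reduction modulo $p$ of the module of ordinary forms. It is the same finite-dimensional space for all weights in the class, and $U(p)$ acts bijectively on it. The subspaces $Z_k:=\Mb_k|e$ increase with $k$, and $Z_k=Z$ for large $k$. By Nakayama's lemma it suffices to prove that $Z_k=Z$ for all $k$. So it is enough to show that if $Z_k=Z$, then $Z_{k'}=Z$ for some $k'<k$ in the class.

By Lemma~\ref{L:modp}(1) we have
\begin{equation}\label{E:iff}
Z_{2+pr}=Z\iff Z_{2+r}=Z.
\end{equation}
If $k>p+1$, then the class contains a weight $2+pr$ with $k\leq2+pr\leq k+(p-1)^2$. By \eqref{E:iff} we may take $k'=2+r$, since
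\[
2+r\leq p+\frac{k-1}{p}<k.
\]
If $3\leq k\leq p$, then we may take $k'=k-(p-1)$ by Lemma~\ref{L:modp}(2), since $U(p)$ annihilates the image of $\Theta$. If $k\leq1$, then \eqref{E:iff} allows us to take $k'=2+p(k-2)$. The weights $2$ and $p+1$ do not belong to the class.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

We assume (H) throughout this section. Applying $\Lambda_{\alpha,1}$ and $\Lambda_{\beta,1}$ to \eqref{E:delta} and using \eqref{E:V}, we find that
\begin{equation}\label{E:difference}
\delta=\frac{\Lambda_{\alpha,1}-\Lambda_{\beta,1}}{\alpha^{-1}-\beta^{-1}}.
\end{equation}

\begin{proposition}\label{P:b}
There is a unique series $b=\sum_{n\geq2}b(n)q^n$ satisfying \eqref{E:geneigen} and \eqref{E:pairing}. It has bounded denominators.
\end{proposition}

\begin{proof}
The space $M_1(N,\chi)$ is spanned by $f$ together with eigenforms whose eigenvalues away from $Np$ differ from those of $f$. Hence $\delta$ vanishes on it, and $\delta(F)$ depends only on the principal part of $F$. Let $S=S_1(N,\bar\chi)$. By Lemma~\ref{L:duality}, $\delta$ defines a bounded linear form on the orthogonal complement of $S$ in $q^{-1}L[q^{-1}]$. Extending this form, we obtain a series $b\in qL[\![q]\!]$ with bounded denominators, unique modulo $S$, such that $\delta(F)=\{F,b\}$.

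For every prime $\ell$, both $\Lambda_{\alpha,1}$ and $\Lambda_{\beta,1}$ are eigenvectors of $t_1(\ell)$. Evaluating at $f$ shows that the eigenvalue is $\bar a(\ell)$ in each case. From \eqref{E:difference} and \eqref{E:adjoint} we obtain
\[
b\,|\,(T_{1,\bar\chi}(\ell)-\bar a(\ell))\in S.
\]
Choose a polynomial $\pi$ in the Hecke operators which acts on $S$ as the projection onto $L\bar f$. Then $b|\pi-b\in S$. After replacing $b$ by $b|\pi$, we may assume that $b|(T_{1,\bar\chi}(\ell)-\bar a(\ell))\in L\bar f$ for every $\ell$. After subtracting a multiple of $\bar f$, we may also assume that $b(1)=0$. Comparing coefficients of $q$ now gives \eqref{E:geneigen}.

The difference of two solutions lies in the generalized eigenspace of $\bar f$ in $S$, which is $L\bar f$. Its first coefficient vanishes, so it is zero.
\end{proof}

For large $m$ set
\[
k_m=1+(p-1)p^m,\qquad \Lambda_m=\Lambda_{\alpha,\,2-k_m},\qquad b'=b\,|\,(U(p)-\beta^{-1}).
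\]
The form $E^{p^m}$ has weight $k_m-1$ and is congruent to $1$ modulo $p^{m+1}$. We need three lemmas. The first shows that in negative weight the series $b$ determines the whole projection onto the family through $f_\alpha$.

\begin{lemma}\label{L:negative}
If $G_m\in M^\infty_{2-k_m}(N,\chi)$ and $G_m=O(1)$, then
\[
\Lambda_m(G_m)=\{G_m,b'\}+O(p^m).
\]
\end{lemma}

\begin{proof}
The forms
\[
F=E^{p^m}G_m\qquad\text{and}\qquad F'=E^{p^m}\cdot\big(G_m\,|\,(t_{2-k_m}(p)-\beta^{-1})\big)
\]
lie in $M_1^\infty(N,\chi)$. Since $t_{2-k_m}(p)=V(p)+\bar\chi(p)p^{k_m-1}U(p)$, we have
\begin{equation}\label{E:Fprime}
F'=G_m\,|\,(V(p)-\beta^{-1})+O(p^m),
\end{equation}
and therefore $F'|U(p)=F-\beta^{-1}F|U(p)+O(p^m)$. It follows that
\[
\Lambda_{\alpha,1}(F')=(\alpha^{-1}-\beta^{-1})\Lambda_{\alpha,1}(F)+O(p^m),\qquad \Lambda_{\beta,1}(F')=O(p^m).
\]
By \eqref{E:difference} and Proposition~\ref{P:Hida}(2), we get $\delta(F')=\Lambda_m(G_m)+O(p^m)$. Since $b$ has bounded denominators, \eqref{E:Fprime} also gives $\delta(F')=\{F',b\}=\{G_m,b'\}+O(p^m)$.
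\end{proof}

\begin{lemma}\label{L:nonzero}
There is a prime $\ell$ with $b(\ell)\neq0$.
\end{lemma}

\begin{proof}
If not, then \eqref{E:geneigen} shows that $b$ is an eigenvector of all the Hecke operators. Since $b(1)=0$, this forces $b=0$.

By Theorem~\ref{T:surj} there is a form in $H^0(Y_\cO,\omega^{2-k_m})$ with the same image under $e$ as $fE^{-p^m}$. Let $G_m$ be its $\chi$-part. Then $G_m=O(1)$ and
\[
\Lambda_m(G_m)=\Lambda_m(fE^{-p^m})=1+O(p^m).
\]
For large $m$ this contradicts Lemma~\ref{L:negative}.
\end{proof}

The form $\bar f$ also satisfies (H). Its representation is $\rho\otimes\bar\chi$, for which the Frobenius eigenvalue $\alpha^{-1}=\bar\chi(p)\beta$ belongs to the second basis vector. Let $\kappa_1$ and $\kappa_2$ be the cocycles which Proposition~\ref{P:Hida} attaches to $(f,\alpha)$ and to $(\bar f,\alpha^{-1})$. On the inertia group at $p$ they have the form
\begin{equation}\label{E:inertia}
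\kappa_1=\begin{pmatrix}0&0\\ *&\lambda\end{pmatrix},\qquad
\kappa_2=\begin{pmatrix}\lambda&*\\0&0\end{pmatrix}.
\end{equation}
Let $\kappa=\kappa_1+\kappa_2-\lambda$, which has trace zero. For primes $\ell\nmid Np$ define
\[
d(\ell):=\bar\chi(\ell)\tr\big(\kappa(\Frob_\ell)\rho(\Frob_\ell)\big)=-\tr\big(\kappa(\Frob_\ell)\rho(\Frob_\ell)^{-1}\big).
\]

\begin{lemma}\label{L:Galois}
For all primes $\ell\nmid Np$ we have $d(\ell)=-\log_0(u)\,\cR(v_\ell)$. These numbers are not all zero.
\end{lemma}

\begin{proof}
Let $\xi$ be one of the trace zero cocycles $\kappa_i-\lambda/2$. Its restriction to $\Gal(\Qb/H)$ is a $\cG$-equivariant homomorphism. We view it as a homomorphism on the id\`ele class group of $H$, with uniformizers corresponding to arithmetic Frobenius elements. It is trivial at the infinite places and on the local units away from $p$.

Let $\fp$ be the prime of $H$ determined by the embedding into $\Qb_p$, and let $\cG_\fp$ be its decomposition group. The functions $\log_p(gx)$ with $g\in\cG_\fp$ form a basis for the continuous homomorphisms from the units of $H_\fp$ to $\Qb_p$. By equivariance, there is a unique $w\in W\otimes\Qb_p$ such that
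\[
\xi(x)=-\sum_{g\in\cG_\fp}\log_p(gx)\,g^{-1}w
\]
on these units. On the same group we have $\lambda(x)=-\sum_{g\in\cG_\fp}\log_p(gx)$. Since $\rho(\cG_\fp)$ is diagonal, \eqref{E:inertia} shows that the matrices attached to our two cocycles have the form
\[
w_1=\begin{pmatrix}-1/2&0\\y_1&1/2\end{pmatrix},\qquad
w_2=\begin{pmatrix}1/2&y_2\\0&-1/2\end{pmatrix}.
\]

Let $\ell\nmid Np$ have residue degree $n$ in $H$. For $x\in\cO_H[1/\ell]^\times$, Artin reciprocity gives
\[
\sum_{\fl\mid\ell}\ord_\fl(x)\,\xi(\Frob_\fl^n)=\sum_{g\in\cG}\log_p(gx)\,g^{-1}w,
\]
where $\Frob_\fl\in\Gal(\Qb/\Q)$ is a Frobenius element at a prime above $\fl$. Let $v=\sum x_j\otimes z_j$ be an element of $(\cO_H[1/\ell]^\times\otimes W)^{\cG}$. We apply this identity to each $x_j$, multiply by $z_j$, take the trace, and sum over $j$. The matrix $\ord_\fl v$ is fixed by $\Frob_\fl$, so the cocycle relation gives
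\[
\tr\big(\xi(\Frob_\fl^n)\ord_\fl v\big)=n\tr\big(\xi(\Frob_\fl)\ord_\fl v\big).
\]
Since $v$ is invariant, all $|\cG|/n$ primes $\fl$ contribute equally on the left, and all $g$ contribute equally on the right. Hence
\begin{equation}\label{E:reciprocity}
\tr\big(\xi(\Frob_\fl)\ord_\fl v\big)=\tr(w\Log v).
\end{equation}
Taking $v=u$ gives
\[
y_1=\frac{\log_0u}{\log_+u},\qquad y_2=-\frac{\log_0u}{\log_-u}.
\]
Taking $v=v_\ell$ and adding the two cases of \eqref{E:reciprocity}, we obtain
\[
-d(\ell)=y_1\log_+v_\ell+y_2\log_-v_\ell=\log_0(u)\,\cR(v_\ell).
\]

Suppose that every $d(\ell)$ vanishes. By the Chebotarev density theorem, $\tr(\kappa(g)\rho(g))=0$ for all $g\in\Gal(\Qb/\Q)$. Replacing $g$ by $\sigma g$ with $\sigma\in\Gal(\Qb/H)$ gives $\tr(\kappa(\sigma)\rho(g))=0$. Since $\rho$ is irreducible, $\kappa(\sigma)=0$, and so $w_1+w_2=0$. But $y_1\neq0$ by Lemma~\ref{L:Brumer}.
\end{proof}

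\begin{proof}[Proof of Theorem~\ref{T:main}]
In view of Proposition~\ref{P:b}, only \eqref{E:main} remains. Let $\Lambda_m^*$ be the linear form in weight $k_m$ which Proposition~\ref{P:Hida} attaches to $(\bar f,\alpha^{-1})$. For each prime $\ell$ there are numbers $\mu_m(\ell)$ and $\nu_m(\ell)$ such that
\begin{align*}
\Lambda_m^*\big(g|T_{k_m,\bar\chi}(\ell)\big)&=\mu_m(\ell)\Lambda_m^*(g)&&\text{for }g\in S_{k_m}(N,\bar\chi),\\
\Lambda_m\big(G|t_{2-k_m}(\ell)\big)&=\nu_m(\ell)\Lambda_m(G)&&\text{for }G\in \cM_{2-k_m}(\chi).
\end{align*}
Taking $g=\bar fE^{p^m}$ and $G=fE^{-p^m}$, we see that both numbers are $\bar a(\ell)+O(p^m)$ if $\ell\neq p$, and that both are $\alpha^{-1}+O(p^m)$ if $\ell=p$. Thus for every $\ell$ we have
\begin{equation}\label{E:bounded}
\frac{\mu_m(\ell)-\nu_m(\ell)}{k_m-1}=O(1).
\end{equation}
Suppose that $\ell\nmid Np$. Since $t_{2-k_m}(\ell)=\bar\chi(\ell)\ell^{k_m-1}T_{2-k_m,\chi}(\ell)$ and $\lambda(\Frob_\ell)=\log_p\ell$, Proposition~\ref{P:Hida}(3) gives
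\begin{align*}
\mu_m(\ell)&=\bar a(\ell)+(k_m-1)\bar\chi(\ell)\tr(\kappa_2\rho)(\Frob_\ell)+O(p^{2m}),\\
\nu_m(\ell)&=\bar a(\ell)+(k_m-1)\bar\chi(\ell)\tr\big((\lambda-\kappa_1)\rho\big)(\Frob_\ell)+O(p^{2m}).
\end{align*}
So for these primes we have
\begin{equation}\label{E:limit}
\lim_{m\to\infty}\frac{\mu_m(\ell)-\nu_m(\ell)}{k_m-1}=d(\ell).
\end{equation}

The integral forms in $S_{k_m}(N,\bar\chi)$ make up a saturated submodule of finite rank in $q\cO[\![q]\!]$. Hence there is a polynomial $P_m\in q^{-1}L[q^{-1}]$ with $P_m=O(1)$ such that
\[
\{P_m,g\}=\Lambda_m^*(g)\qquad\text{for all }g\in S_{k_m}(N,\bar\chi).
\]
Applying this to $\bar fE^{p^m}$ and to its image under $T_{k_m,\bar\chi}(p)$ gives
\begin{equation}\label{E:Pm}
\{P_m,\bar f\}=1+O(p^m),\qquad\{P_m,\bar f|U(p)\}=\alpha^{-1}+O(p^m).
\end{equation}
By \eqref{E:adjoint}, the polynomial $P_m|(t_{2-k_m}(\ell)-\mu_m(\ell))$ is orthogonal to $S_{k_m}(N,\bar\chi)$. By Lemma~\ref{L:duality}, it is the principal part of a unique form $R_{\ell,m}\in M^\infty_{2-k_m}(N,\chi)$, and $R_{\ell,m}=O(1)$.

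For any two primes $\ell$ and $r$ we have
\[
R_{\ell,m}\,|\,(t_{2-k_m}(r)-\mu_m(r))=R_{r,m}\,|\,(t_{2-k_m}(\ell)-\mu_m(\ell)),
\]
because the two sides have the same principal part. Applying $\Lambda_m$ gives
\begin{equation}\label{E:cocycle}
\Lambda_m(R_{\ell,m})\big(\mu_m(r)-\nu_m(r)\big)=\Lambda_m(R_{r,m})\big(\mu_m(\ell)-\nu_m(\ell)\big).
\end{equation}

We now compute the limit of $\Lambda_m(R_{\ell,m})$. By Lemma~\ref{L:negative} and \eqref{E:adjoint},
\[
\Lambda_m(R_{\ell,m})=\big\{P_m,\ b'\,|\,(T_{k_m,\bar\chi}(\ell)-\mu_m(\ell))\big\}+O(p^m).
\]
If $\ell\neq p$, then the series in the pairing is $b(\ell)\,\bar f|(U(p)-\beta^{-1})+O(p^m)$ by \eqref{E:geneigen}. If $\ell=p$, then up to $O(p^m)$ it is
\[
b\,|\,(U(p)-\beta^{-1})\,|\,(U(p)-\alpha^{-1})=b\,|\,(T_{1,\bar\chi}(p)-\bar a(p))\,|\,U(p)=b(p)\,\bar f|U(p).
\]
Therefore \eqref{E:Pm} yields
\begin{equation}\label{E:Rlimit}
\lim_{m\to\infty}\Lambda_m(R_{\ell,m})=\begin{cases}
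(\alpha^{-1}-\beta^{-1})\,b(\ell)&\text{if }\ell\neq p,\\
\alpha^{-1}b(p)&\text{if }\ell=p.
\end{cases}
\end{equation}

By Lemma~\ref{L:Galois} we may fix a prime $r\nmid Np$ with $d(r)\neq0$. Divide \eqref{E:cocycle} by $k_m-1$ and let $m\to\infty$. From \eqref{E:limit} and \eqref{E:Rlimit} we find that
\[
b(\ell)\,d(r)=b(r)\,d(\ell)\qquad\text{for all }\ell\nmid Np.
\]
With Lemma~\ref{L:Galois}, this gives \eqref{E:main} with $c=b(r)/\cR(v_r)$.

Finally, suppose that $b(r)=0$. Then the same passage to the limit, using \eqref{E:bounded} on the right side of \eqref{E:cocycle}, gives $b(\ell)=0$ for every prime $\ell$, including those dividing $Np$. This contradicts Lemma~\ref{L:nonzero}. Hence $c\neq0$.
\end{proof}

\section{Proof of Corollary~\ref{C:trans}}\label{S:cor}

We first define the forms $F_\ell$. Choose $P\in q^{-1}\Qb[q^{-1}]$ which is orthogonal to the Hecke-stable complement of $\bar f$ in $S_1(N,\bar\chi)$ and has $\{P,\bar f\}=1$. The first assertion of Lemma~\ref{L:duality} holds over $\Qb$ as well. So for each prime $\ell$ there is a form $F_\ell\in M_1^\infty(N,\chi)$ with algebraic coefficients and with principal part $P|(t_1(\ell)-\bar a(\ell))$. By \eqref{E:adjoint} and \eqref{E:geneigen},
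\[
\delta(F_\ell)=\{P,\,b\,|\,(T_{1,\bar\chi}(\ell)-\bar a(\ell))\}=b(\ell).
\]

We use Roy's strong six exponentials theorem \cite{Ro}, which holds $p$-adically. It concerns a $2\times3$ matrix whose entries are $\Qb$-linear combinations of logarithms of algebraic numbers. If the rows are linearly independent over $\Qb$, and so are the columns, then the matrix has rank two.

\begin{proof}[Proof of Corollary~\ref{C:trans}]
For the primes in question, the elements $v_\ell$ have non-zero valuations at disjoint sets of primes. Together with $u$ they are therefore linearly independent. If there were two independent relations among the $\delta(F_\ell)$, then \eqref{E:main} would give combinations $v$ and $v'$ of the $v_\ell$ such that $u,v,v'$ are independent and $\cR(v)=\cR(v')=0$. The matrix
\[
\begin{pmatrix}\log_+u&\log_+v&\log_+v'\\ \log_-u&\log_-v&\log_-v'\end{pmatrix}
\]
would then have rank one. Since $f$ is not dihedral, $W$ is irreducible. Lemma~\ref{L:Brumer}(1) applied to $u$ shows that the rows are independent over $\Qb$. Applied to the non-zero combinations of $u,v,v'$, it shows that the columns are independent as well. This contradicts Roy's theorem.

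The last assertion follows, because two zero values, or three algebraic values, would produce two independent relations.
\end{proof}

\section{An example in level $23$}

Let $K=\Q(\sqrt{-23})$, let $\chi$ be its quadratic character, and let
\[
f(z)=\eta(z)\eta(23z)=q-q^2-q^3+q^6+q^8-\cdots,
\]
which spans $S_1(23,\chi)$. We may take $P=q^{-1}$, so that $F_\ell$ has principal part $q^{-\ell}-a(\ell)q^{-1}$. We have $a(\ell)=-1$ exactly when $\ell$ splits into non-principal ideals of $K$. Fix one of the two non-trivial ideal classes. For such a prime $\ell$, let $\pi_\ell$ generate the cube of the prime above $\ell$ in this class.

\begin{theorem}\label{T:23}
Let $p\geq5$ be inert in $K$. There is a constant $c'\neq0$ such that for all primes $\ell\nmid23p$ we have
\[
\delta(F_\ell)=\begin{cases}c'\log_p(\pi_\ell/\bar\pi_\ell)&\text{if }a(\ell)=-1,\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

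\begin{proof}
Hypothesis (H) holds with $\beta=-\alpha$. Write $W=W_0\oplus W_1$ as in the proof of Lemma~\ref{L:Brumer}. If $\ell$ splits into principal ideals, then we may take $v_\ell=0$. If $\ell$ is inert, then $v_\ell$ lies in $H^\times\otimes W_1$, as does $u$. The off-diagonal parts of the matrices in $W_1$ span a line, so $\cR(v_\ell)=0$. If $a(\ell)=-1$, then we may take $v_\ell=(\pi_\ell/\bar\pi_\ell)\otimes w_0$ with $w_0\in W_0$ independent of $\ell$. The formula now follows from Theorem~\ref{T:main}. We have $c'\neq0$ because $c\neq0$ and, by Lemma~\ref{L:Galois}, the $\cR(v_\ell)$ do not all vanish.
\end{proof}

For example, the forms with principal parts $q^{-2}+q^{-1}$ and $q^{-3}+q^{-1}$ satisfy
\[
\frac{\delta(F_2)}{\delta(F_3)}=\pm\,\log_p\left(\frac{3+\sqrt{-23}}{3-\sqrt{-23}}\right)\Big/\log_p\left(\frac{2+\sqrt{-23}}{2-\sqrt{-23}}\right)
\]
for every inert prime $p\geq5$, with a sign independent of $p$.

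\begin{thebibliography}{99}

\bibitem{AS} S. Ahlgren and D. Samart, \emph{A note on cusp forms as $p$-adic limits}, J. Number Theory \textbf{168} (2016).

\bibitem{BD} J. Bella\"iche and M. Dimitrov, \emph{On the eigencurve at classical weight $1$ points}, Duke Math. J. \textbf{165} (2016).

\bibitem{Bo} R. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. \textbf{97} (1999).

\bibitem{BGK} K. Bringmann, P. Guerzhoy, and B. Kane, \emph{Mock modular forms as $p$-adic modular forms}, Trans. Amer. Math. Soc. \textbf{364} (2012).

\bibitem{BOR} J. H. Bruinier, K. Ono, and R. Rhoades, \emph{Differential operators for harmonic weak Maass forms and the vanishing of Hecke eigenvalues}, Math. Ann. \textbf{342} (2008).

\bibitem{Br} A. Brumer, \emph{On the units of algebraic number fields}, Mathematika \textbf{14} (1967).

\bibitem{CC} L. Candelori and F. Castella, \emph{A geometric perspective on $p$-adic properties of mock modular forms}, Res. Math. Sci. \textbf{4} (2017).

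\bibitem{DLR1} H. Darmon, A. Lauder, and V. Rotger, \emph{Stark points and $p$-adic iterated integrals attached to modular forms of weight one}, Forum Math. Pi \textbf{3} (2015).

\bibitem{DLR2} H. Darmon, A. Lauder, and V. Rotger, \emph{First order $p$-adic deformations of weight one newforms}, in: $L$-functions and automorphic forms, Springer, 2017.

\bibitem{DL} W. Duke and Y. Li, \emph{Harmonic Maass forms of weight $1$}, Duke Math. J. \textbf{164} (2015).

\bibitem{Eh} S. Ehlen, \emph{CM values of regularized theta lifts and harmonic weak Maa\ss{} forms of weight $1$}, Duke Math. J. \textbf{166} (2017).

\bibitem{EO} A. El-Guindy and K. Ono, \emph{Gauss's ${}_2F_1$ hypergeometric function and the congruent number elliptic curve}, Acta Arith. \textbf{144} (2010).

\bibitem{Gu} P. Guerzhoy, \emph{Non-vanishing of a certain quantity related to the $p$-adic coupling of mock modular forms with newforms}, arXiv:2506.07107.

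\bibitem{GKO} P. Guerzhoy, Z. Kent, and K. Ono, \emph{$p$-adic coupling of mock modular forms and shadows}, Proc. Natl. Acad. Sci. USA \textbf{107} (2010).

\bibitem{Hi} H. Hida, \emph{$p$-adic automorphic forms on Shimura varieties}, Springer, 2004.

\bibitem{Ka} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in: Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973.

\bibitem{Ro} D. Roy, \emph{Matrices whose coefficients are linear forms in logarithms}, J. Number Theory \textbf{41} (1992).

\bibitem{Se} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, in: Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973.

\bibitem{Ta} R. Tajima, \emph{Non-vanishing of the $p$-adic constant for mock modular forms associated to a newform with real Fourier coefficients}, arXiv:2604.20520.

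\bibitem{Vi} M. Viazovska, \emph{Petersson inner products of weight-one modular forms}, J. Reine Angew. Math. \textbf{749} (2019).

\bibitem{Wi} A. Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. \textbf{94} (1988).

\end{thebibliography}

\end{document}
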